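\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newcommand\Z{{\mathbb Z}}
\newcommand\E{{\mathbb E}}
\newcommand\Pb{{\mathbb P}}
\newcommand\eps{\varepsilon}
\newcommand\vf{\varphi}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Coupled logistic maps with very small noise]{Space-time chaos and limit theorems for coupled logistic maps with very small noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We study Kaneko's lattice of logistic maps $1-ax^2$ on $\Z^d$ with diffusive nearest neighbor coupling of small strength $\eps$, for all $a\in[2-\eps,2]$, under a noise that can be as small as $\exp(-\eps^{-\kappa})$. We prove that random initial conditions lead to a chaotic stationary state which mixes exponentially in space and time and satisfies central and local limit theorems. The noise is too weak to destroy periodic windows, and the chaotic state can coexist with a stable synchronized one. The main step shows that a chaotic site drives its neighbors away from the critical point, whatever the rest of the lattice does.
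\end{abstract}
\keywords{Coupled map lattice, logistic map, space-time chaos, local limit theorem}
\subjclass[2020]{37L60, 37H15, 60K35, 60F05}
\maketitle

\section{Results}

The standard model of space-time chaos is Kaneko's diffusively coupled lattice of logistic maps \cite{K89}. The rigorous theory, however, has been built for other local maps. Mixing SRB measures were constructed for weakly coupled smooth expanding maps in \cite{BS,BK} and for piecewise expanding maps in \cite{KL}. For the latter class, Bardet, Gou\"ezel and Keller \cite{BGK} proved central and local limit theorems. On the statistics of infinite lattices of quadratic maps we know only of numerical work and formal expansions such as \cite{GB}. The closest theorems concern one quadratic map driven by a faster system on which it does not act back \cite{V,BST,GS}.

The obstacle lies in the periodic windows. Each attracting cycle of the logistic map gives a stable synchronized orbit of the lattice, and a random initial condition starts near this orbit on arbitrarily large regions. Chaos can persist only if it invades such regions from their boundary. Simulations suggest that it does \cite{KF,K90}.

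We prove this for weak coupling near the Ulam map, in the presence of a very small noise. Small noise has been used to obtain Lyapunov exponents for the standard map \cite{BXY}, for finitely many coupled standard maps \cite{BXYa}, and for circle maps with critical points \cite{BY}. In those papers the noise itself keeps orbits from being trapped. Here it is far too small for that, and the traps are emptied by the neighboring sites.

Let $\Omega=[-1,1]^{\Z^d}$ and $f_a(x)=1-ax^2$. Let $\omega_p(t)$, for $p\in\Z^d$ and $t\geq0$, be independent and uniform on $[-1,1]$. We consider the Markov chain on $\Omega$ given by
\begin{equation}\label{eq:model}
X_p(t+1)=(1-\sigma)\Big[(1-\eps)f_a(X_p(t))+\frac{\eps}{2d}\sum_{q\sim p}f_a(X_q(t))\Big]+\sigma\omega_p(t),
\end{equation}
where $q\sim p$ means that $q$ is a nearest neighbor of $p$. For $\sigma=0$ this is Kaneko's model. We write $P$ for the transition operator.

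A function $\vf$ is \emph{local} if it is real, bounded, measurable and depends only on the coordinates in a finite nonempty set $\Lambda$. We then put $\norm\vf=\#\Lambda\cdot\sup|\vf|$. Given $\kappa>0$, a probability measure on $\Omega$ is \emph{admissible} if the conditional law of each coordinate given the others has a density bounded by $\eps^{-\kappa}$. The product $m_0$ of normalized Lebesgue measures is an example. Finally, $\nu$ denotes the arcsine law $dx/(\pi\sqrt{1-x^2})$.

\begin{thm}\label{thm:main}
For each $d\geq1$ there exist $\kappa>0$ and $\eps_0>0$ with the following property. Assume that
\begin{equation}\label{eq:range}
0<\eps\leq\eps_0,\qquad 2-\eps\leq a\leq2,\qquad \exp(-\eps^{-\kappa})\leq\sigma\leq\eps .
\end{equation}
Then \eqref{eq:model} has a translation invariant stationary measure $\mu$ for which the following statements hold, with constants $C_\eps,c_\eps>0$ depending only on $d$ and $\eps$.

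\noindent\textbf{Convergence.} For every admissible initial law $m$ and every local $\vf$,
\[
|\E_m\vf(X(t))-\mu(\vf)|\leq C_\eps\norm\vf e^{-c_\eps t},
\]
and $\frac1n\sum_{t<n}\delta_{X(t)}\to\mu$ weakly, $\Pb_m$-almost surely.

\noindent\textbf{Mixing.} If $\vf,\psi$ are local and depend on sets at distance $r$, then
\[
\int|P^t\vf-\mu(\vf)|\,d\mu\leq C_\eps\norm\vf e^{-c_\eps t},\qquad
|\mu(\vf\psi)-\mu(\vf)\mu(\psi)|\leq C_\eps\norm\vf\norm\psi e^{-c_\eps r}.
\]

\noindent\textbf{Chaos.} On any set $\Lambda$ of diameter at most $\eps^{-\kappa}$, the marginal of $\mu$ is within $\eps^\kappa$ of $\nu^{\otimes\Lambda}$ in total variation. The response $\Xi(t)=(\partial X_p(t)/\partial X_0(0))_{p\in\Z^d}$ to a perturbation of one site, at fixed noise, satisfies
\[
\log2-\eps^\kappa\leq\liminf_{t\to\infty}\tfrac1t\E_{m_0}\log\norm{\Xi(t)}_2\leq\limsup_{t\to\infty}\tfrac1t\E_{m_0}\log\norm{\Xi(t)}_2\leq\log2 .
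\]
\end{thm}

No value of $a$ or $\eps$ in \eqref{eq:range} is excluded, and the constants are uniform in $\sigma$. The limit theorems of \cite{BGK} have the following counterpart.

\begin{thm}\label{thm:limit}
Assume \eqref{eq:range}. Let $\vf$ be local with $\mu(\vf)=0$, and let $S_n=\sum_{t<n}\vf(X(t))$.

\noindent\textbf{Central limit theorem.} Under $\Pb_\mu$, the law of $S_n/\sqrt n$ converges to $\mathcal N(0,\varsigma^2)$ for some $\varsigma\geq0$.

\noindent\textbf{Local limit theorem.} If $\vf$ is Lipschitz and its gradient does not vanish $\mu$-almost everywhere, then $\varsigma>0$ and $\varsigma\sqrt{2\pi n}\;\Pb_\mu(S_n\in I)\to|I|$ for every compact interval $I$.
\end{thm}

The next statement shows that the periodic windows survive the noise.

\begin{prop}\label{prop:window}
For each small $\eps$ there exist an interval of parameters $a$ in $[2-\eps,2]$, an integer $n$ and a radius $r\geq\eps^2/128$ with the following property. If $\sigma\leq\eps^5$, then for every realization of the noise, $n$ steps of \eqref{eq:model} map the ball $\{\norm x_\infty\leq r\}$ into itself and contract it by a factor $1/2$. Consequently, under \eqref{eq:range}, there is a stationary measure other than $\mu$, concentrated near a synchronized periodic orbit.
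\end{prop}

So a chaotic phase and a periodic phase coexist in every dimension, including $d=1$. The proposition also shows that the bound $\eps^{-\kappa}$ in the definition of admissibility cannot be replaced by $\eps^{-3}$.

\begin{rem}
We do not settle the case $\sigma=0$. The noise ensures that a site which has been strongly contracted becomes random again after about $\log(1/\sigma)$ expanding steps. Our estimates compare neighboring sites only over times that are a small power of $1/\eps$, which is the reason for the lower bound on $\sigma$. They also use that $a$ is close to $2$.
\end{rem}

The proof rests on two lemmas, stated in Section \ref{sec:main}. The first says that a site which avoids the ends of the interval makes its neighbors avoid them too, uniformly in the state of all other sites. Using the driving variable to prevent critical returns is Viana's idea \cite{V}, and higher order nondegeneracy was used for weakly expanding drivers in \cite{BST}. In our setting there is feedback, and the driver expands no faster than the driven site. We replace domination by a convexity inequality, which shows that no direction expands by more than $2$ in angular coordinates.

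The second lemma says that a region of such sites forgets its initial state. Its proof adapts the localized Lasota--Yorke inequality and the decoupling argument of \cite{KL,BGK}. The two lemmas are combined by oriented percolation \cite{D} and path coupling \cite{BD}. Theorem \ref{thm:limit} is deduced in Appendix \ref{app}.

\section{Preliminary constructions}

\subsection{Notation}
We use the graph distance on $\Z^d$, and $B^r$ is the set of sites within distance $r$ of $B$. Put $F=f_2$, $w(x)=\sqrt{1-x^2}$ and $\theta(x)=\arccos(-x)$. Then
\begin{equation}\label{eq:cheb}
F(-\cos s)=-\cos2s,\qquad |F'|\,w=2\,w\circ F,\qquad 1+F=2w^2 .
\end{equation}
Since $f_a=\frac a2F+1-\frac a2$, equation \eqref{eq:model} reads $X(t+1)=G(X(t),\omega(t))$ with
\begin{equation}\label{eq:G}
G_p(x,\omega)=\sum_qc_{pq}F(x_q)+c_2+\sigma\omega_p .
\end{equation}
The symmetric matrix $\Gamma=(c_{pq})$ has entries $c_0$ on the diagonal, $c_1$ between neighbors, and $0$ elsewhere. The right side of \eqref{eq:G} is a convex combination of the numbers $F(x_q)$, $1$ and $\omega_p$, and
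\begin{equation}\label{eq:close}
1-c_0\leq3\eps,\qquad \frac{\eps}{4d}\leq c_1\leq\frac\eps{2d},\qquad |G_p(x,\omega)-F(x_p)|\leq6\eps .
\end{equation}

We fix the scales
\[
\beta=1/100,\qquad\delta=\eps^{2\beta},\qquad\ell=\log_2(1/\eps),\qquad\tau=\lceil\eps^{-2\kappa}\rceil .
\]
A site $q$ is \emph{regular} at time $t$ if $w(X_q(t))\geq\delta$.

The letters $C,c$ denote positive constants that depend only on $d$, and in particular not on $\kappa$. We take $\kappa$ so small that each of the finitely many expressions $\tau^C\eps^c$ met below is at most $\eps^{c/2}$, and then take $\eps$ small. In particular $\ell=o(\tau)$, and \eqref{eq:range} gives $(2/3)^\tau\leq\sigma^4$.

\subsection{Varying one coordinate}\label{sub:one}
Fix a site $q$, the noise, and all initial coordinates except
\[
X_q(0)=-\cos s .
\]
The trajectory is then a function of $s$.

\begin{lem}\label{lem:dom}
Each $X_p(k)$ is a trigonometric polynomial in $s$ of degree at most $2^k$, and
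\begin{equation}\label{eq:dom}
|\partial_sX_p(k)|^2\leq4^k(\Gamma^k)_{pq}\,w(X_p(k))^2 .
\end{equation}
In particular, $|\partial_s^nX_p(k)|\leq2^{kn}$, the function $\theta(X_q(k))$ is $2^k$-Lipschitz, and $|\partial_sX_p(k)|\leq2^k\sqrt{\eps k}$ for $p\neq q$.
\end{lem}

\begin{proof}
The degree at most doubles at each step, and the bound on $\partial_s^n$ is Bernstein's inequality. Inequality \eqref{eq:dom} is clear for $k=0$. If it holds at time $k$, then \eqref{eq:cheb} and the Cauchy--Schwarz inequality give
\[
|\partial_sX_p(k+1)|^2\leq4^{k+1}\Big(\sum_rc_{pr}(\Gamma^k)_{rq}\Big)\Big(\sum_rc_{pr}\,w(F(X_r(k)))^2\Big).
\]
As $w^2$ is concave and nonnegative, the last factor is at most $w(X_p(k+1))^2$. Finally, $\Gamma$ is bounded entrywise by the transition matrix of a walk that jumps with probability $\eps$. Hence $(\Gamma^k)_{qq}\leq1$, and $(\Gamma^k)_{pq}\leq\eps k$ for $p\neq q$.
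\end{proof}

\begin{lem}\label{lem:straight}
Let $k\leq3\tau$. Assume that, for $s=s_0\in[0,\pi]$, the site $q$ is regular at all times before $k$. Then there exists $\alpha$ such that
\[
X_q(k)=-\cos(\alpha+2^k(s-s_0))+O(\eps^{3/4})\qquad\text{for }|s-s_0|\leq2^{-k}/\delta .
\]
If $2^k\leq4\delta^{-2}$, then $X_q(k)=-\cos(2^ks)+O(\eps^{3/4})$ for all $s$, with no regularity assumption.
\end{lem}

\begin{proof}
Let $n$ be the largest integer with $2^n\leq4\delta^{-2}$. By \eqref{eq:close},
\begin{equation}\label{eq:short}
X_q(i+j)=F^j(X_q(i))+O(\eps\delta^{-4})\qquad(j\leq n).
\end{equation}
This settles the case $k\leq n$.

Let now $k'=k-n>0$ and $\theta_i(s)=\theta(X_q(i))$. For $i\leq k'$ and $s$ in the given interval, Lemma \ref{lem:dom} yields $|\theta_i(s)-\theta_i(s_0)|\leq2^{-n}/\delta\leq\delta/2$, so that $w(X_q(i))\geq\delta/2$. We differentiate \eqref{eq:G} and bound the contribution of the neighbors by Lemma \ref{lem:dom}. For $i<k'$ this gives
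\[
|\theta_{i+1}'|=2c_0\frac{w(F(X_q(i)))}{w(X_q(i+1))}|\theta_i'|+O(\eps\delta^{-1}2^i)=2|\theta_i'|+O(\eps\delta^{-2}2^i).
\]
Hence $|\theta_{k'}'|=2^{k'}(1+O(\tau\eps\delta^{-2}))$, and
\[
\theta_{k'}(s)=\theta_{k'}(s_0)\pm2^{k'}(s-s_0)+O(\tau\eps\delta^{-1}).
\]
Now apply \eqref{eq:short} with $j=n$. The total error is $O(\tau\eps\delta^{-3}+\eps\delta^{-4})$, and the sign can be absorbed in $\alpha$.
\end{proof}

\subsection{A percolation estimate}
A random set $S\subset\Z^d$ is \emph{$\rho$-sparse} if $\Pb(A\subset S)\leq\rho^{\#A}$ for all finite $A$. The union of two $\rho$-sparse sets is $2\sqrt\rho$-sparse.

Let $(S_i)_{i\geq i_0}$ be random subsets of $\Z^d$, each $\rho$-sparse conditionally on the previous ones. Call $(b,i)$ \emph{closed} if $b\in S_i$. All points $(b,i)$ with $i<i_0$ are \emph{wet}. For $i\geq i_0$, the point $(b,i)$ is wet if it is not closed and one of $(b,i-1)$, $(b+e_1,i-1)$ is wet.

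\begin{lem}\label{lem:perc}
If $\rho\leq10^{-10}$, then for any $n$ points with distinct levels $i$, the probability that none of them is wet is at most $\rho^{n/3}$.
\end{lem}

\begin{proof}
We use the contour argument of \cite{D}. Suppose that $(b,i)$ is neither wet nor closed, and identify $(x,y)\in\Z_+^2$ with $(b+xe_1,i-x-y)$. The set of points reached from the origin by north and east steps through nonclosed points is finite. The outer boundary of the union of unit squares centered on this set is a circuit through $(-\frac12,-\frac12)$, of some length $2k$. Exactly $k$ of its edges face north or east, and each has a closed point on its outer side. The circuit thus determines at least $k/2$ closed points, all with levels in $(i-k,i]$. There are at most $9^k$ such circuits. If $(b,i)$ is closed, the same conclusions hold with $k=1$.

Apply this to the highest of the $n$ points, discard those with levels in $(i-k,i]$, and repeat. We obtain integers $k_1,k_2,\dots$ with sum at least $n$, together with disjoint sets of closed points. The probability is therefore at most $\sum_{k\geq n}2^k(9\sqrt\rho)^k\leq\rho^{n/3}$.
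\end{proof}

\section{Proof of the main theorem}\label{sec:main}

\subsection{Active sites}
The first lemma is deterministic and uses the setting of Paragraph \ref{sub:one}. Its proof occupies Section \ref{sec:inv}.

\begin{lem}\label{lem:inv}
For $p=q$ or $p\sim q$, let $E_p(t)$ be the set of $s\in[0,\pi]$ such that $q$ is regular at the times $0,\dots,t-1$ and $p$ is not regular at time $t$. There exists $\gamma>0$, independent of $\kappa$, such that
\begin{enumerate}
\item $|E_q(t)|\leq\eps^\gamma$ for $0\leq t\leq3\tau$;
\item $|E_p(t)\cap J|\leq\eps^\gamma|J|$ for $\tau\leq t\leq3\tau$ and every interval $J$ with $|J|\geq\sigma$.
\end{enumerate}
\end{lem}

Put $\eta=\eps^{\gamma/3}$. We say that $q$ is \emph{active} in a configuration $x$ if
\[
\Pb_x(q\text{ is regular at the times }1,\dots,\tau)\geq1-\eta .
\]
This depends only on the coordinates of $x$ within distance $\tau$ of $q$.

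\begin{lem}\label{lem:active}
Let $q$ be active in $x$, and let $p=q$ or $p\sim q$. Each of the following events has $\Pb_x$-probability at least $1-2\eta$: the site $q$ is regular at the times $1,\dots,3\tau$; the site $p$ is active in $X(\tau)$.
\end{lem}

\begin{proof}
Condition on all the noise except $\omega_q(0)$. Then $X_q(1)$ is uniform on an interval of length $2\sigma$, and the other coordinates of $X(1)$ are fixed. The angle $\theta(X_q(1))$ has density $\sin s/(2\sigma)$ on an interval $J$ with $|J|\geq2\sigma$. By concavity this density is at most $2/|J|$. Lemma \ref{lem:inv}, applied from time $1$, gives for $\tau<t\leq3\tau$
\[
\Pb_x(q\text{ is regular at the times }1,\dots,t-1\text{ and }p\text{ is not regular at time }t)\leq2\eps^\gamma .
\]
Taking $p=q$ and summing over $t$ proves the first claim.

Let $A$ be the event that $q$ is regular at the times $1,\dots,\tau$. The probability that $A$ occurs and that $p$ is not regular at some time in $(\tau,2\tau]$ is at most $4\tau\eps^\gamma\leq\eta^2$. By the Markov property, the probability that $A$ occurs and $p$ is not active in $X(\tau)$ is at most $\eta$.
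\end{proof}

The second main lemma is proved in Section \ref{sec:mem}.

\begin{lem}\label{lem:mem}
Let $B\subset\Z^d$ have diameter at most $\tau^3$, and assume that all sites of $B^{4\tau}$ are active in $x$. Then $P^{2\tau}(x,\cdot)$ is within $\eps^c$, in total variation, of a product $\nu^{\otimes B^\tau}\otimes\pi$. Here $\pi$ is a law for the coordinates outside $B^\tau$ which depends only on the restriction of $x$ to $\Z^d\setminus B$.
\end{lem}

\subsection{Blocks and rounds}
Let $L=2\tau+1$, and divide $\Z^d$ into the blocks $Q_b=Lb+[-\tau,\tau]^d$. The block $b$ is \emph{good} for $x$ if its center is active in $x$, and \emph{bad} otherwise. This depends only on $x|_{Q_b}$.

Let $N=(d+1)L+2$ and $T=N\tau$. A \emph{round} consists of $T$ steps, divided into $N$ periods of length $\tau$. A site \emph{fails} in a period if it is active at the start, while it or one of its neighbors is not active at the end. The block $b$ is \emph{spoiled} in a round if some site of $Q_b\cup Q_{b+e_1}$ fails during this round. In the absence of failures, activity spreads by one site per period. This gives the following fact.

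\smallskip
\noindent$(*)$ \emph{If $b$ or $b+e_1$ is good at the start of a round and $b$ is not spoiled, then all sites of $Q_b$ are active at the end of the round, and also $2\tau$ steps earlier.}
\smallskip

Given the state at the start of a period, the failure of a site has probability at most $(4d+2)\eta$ and depends only on the noise within distance $2\tau+1$. Consider $k$ distinct blocks that are congruent modulo $5$. Summing over the site and the period of one failure for each of them, we see that they are all spoiled with probability at most $(CL^dN\eta)^k$. Hence, \emph{given the state at the start of a round, the set of spoiled blocks is $\eps^c$-sparse}.

Call a law on $\Omega$ \emph{tame} if its set of bad blocks is $\eta^{2^{-d}}$-sparse. \emph{Admissible laws are tame, and so is $m_0P$.} Indeed, start from an admissible law and condition on the initial coordinates other than $x_q$. By Lemma \ref{lem:inv}(1), the probability that $q$ is not regular at some time in $[0,\tau+1]$ is at most $(\tau+2)\eps^{\gamma-\kappa}\leq\eta^2$. So for $t=0$ and $t=1$, the site $q$ is active in $X(t)$ with conditional probability at least $1-\eta$. For distinct blocks congruent modulo $2$, these events involve disjoint sets of initial coordinates and noise variables. Successive conditioning proves the claim.

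\begin{prop}\label{prop:contr}
Let $m,m'$ be tame and $k,k'\geq0$. Let $Y_0,Y_0'$ be independent, with laws $mP^{kT}$ and $m'P^{k'T}$. Then, for every local $\vf$ and every $n\geq1$,
\[
\E\,|P^{nT}\vf(Y_0)-P^{nT}\vf(Y_0')|\leq2\norm\vf e^{-n}.
\]
\end{prop}

\begin{proof}
\emph{A coupling for one round.} Let $y,y'$ agree outside $Q_b$. Run both chains with the same noise for $T-2\tau$ steps. They then agree outside $B=Q_b^{T-2\tau}$, a set of diameter at most $\tau^3$. Conditionally on this stage, their laws at time $T$ have the same marginal outside $B^{2\tau}$. Couple the endpoints so that they agree outside $B^{2\tau}$ and are equal with maximal probability. Then fill in each trajectory according to its conditional law.

By Lemma \ref{lem:mem}, if all sites of $B^{4\tau}$ are active in both chains at time $T-2\tau$, then the endpoints differ with conditional probability at most $2\eps^c$. The set $B^{4\tau}$ is covered by the blocks $b'$ with $|b'-b|_\infty\leq R:=N+2$.

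\emph{Telescoping.} Order the blocks lexicographically. Given $y,y'$ and a block $b$, form two hybrid configurations. Both copy $y$ on the blocks before $b$ and $y'$ on the blocks after $b$. On $Q_b$, the first copies $y$ and the second copies $y'$. For a local function $\psi$, the difference $\psi(y)-\psi(y')$ is the sum over $b$ of the differences of $\psi$ at the two hybrids.

For a sequence $b_0,\dots,b_{n-1}$, define $(Y_{i+1},Y_{i+1}')$ by forming the hybrids of $(Y_i,Y_i')$ at $b_i$ and running the above coupling for one round. Applying the telescoping identity $n$ times gives
\begin{equation}\label{eq:tele}
\E\,|P^{nT}\vf(Y_0)-P^{nT}\vf(Y_0')|\leq\sum_{b_0,\dots,b_{n-1}}\E\,|\vf(Y_n)-\vf(Y_n')| .
\end{equation}
If $Y_i=Y_i'$ for some $i$, the term vanishes. It also vanishes unless $|b_{i+1}-b_i|_\infty\leq R$ for all $i$ and $b_{n-1}$ is within $R$ of a block meeting the set $\Lambda$ on which $\vf$ depends. At most $\#\Lambda\,(2R+1)^{dn}$ sequences remain.

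\emph{Estimate of one term.} Fix a sequence. Realize $Y_0$ and $Y_0'$ as the states at level $0$ of two independent chains started at levels $-k$ and $-k'$, where one level corresponds to one round. Let $S_i$ be the set of blocks that, for one of the two chains, are spoiled in the round ending at level $i$, or are bad at level $i$ when this is the starting level of that chain. These sets are conditionally $\eps^c$-sparse.

A block that is good for two configurations is good for their hybrids. By $(*)$ and induction, if $(b,i)$ is wet then $b$ is good at level $i$ for each chain that has started. If moreover $i\geq1$, then all sites of $Q_b$ are active in both chains $2\tau$ steps before level $i$.

Suppose that $Y_{i+1}\neq Y_{i+1}'$ for all $0\leq i<n$. For each such $i$, one of two things happens. Either the coupling fails although the activity condition holds, which has conditional probability at most $2\eps^c$. Or there is a block $b$ with $|b-b_i|_\infty\leq R$ such that $(b,i+1)$ is not wet. One of these alternatives occurs at least $n/2$ times. By Lemma \ref{lem:perc}, the probability is at most
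\[
2^n(2\eps^c)^{n/2}+2^n(2R+1)^{dn}\eps^{cn/6}.
\]
Since $R\leq C\tau$, this is at most $e^{-n}(2R+1)^{-dn}$. Inserting this bound in \eqref{eq:tele} ends the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:contr}, the finite dimensional marginals of $mP^{nT}$ form Cauchy sequences in total variation. Their limit $\mu$ is the same for all tame $m$. Taking $m=m_0$ shows that $\mu$ is translation invariant, and taking $m=m_0P$ shows that $\mu P=\mu$.

Let $k'\to\infty$ in the proposition, and apply it to $P^r\vf$ for $0\leq r<T$. For tame $m$ we get, uniformly in $k$,
\begin{equation}\label{eq:L1}
\E_m|P^t\vf(X(kT))-\mu(\vf)|\leq C_\eps\norm\vf e^{-c_\eps t}.
\end{equation}
The case $k=0$ is the convergence estimate, and $k\to\infty$ gives mixing in time. By \eqref{eq:L1} and the Markov property, the variables $\vf(X(t))-\mu(\vf)$ have exponentially decaying correlations under $\Pb_m$. They therefore obey the strong law of large numbers, and a countable family of functions $\vf$ gives the convergence of empirical measures. For mixing in space, note that $\vf(X(t))$ and $\psi(X(t))$ are independent under $\Pb_{m_0}$ when $2t<r$, and apply the convergence estimate to $\vf$, $\psi$ and $\vf\psi$.

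Let $\Lambda$ have diameter at most $\tau^3$. By $(*)$ and Lemma \ref{lem:perc}, for $k\geq1$ all sites of $\Lambda^{4\tau}$ are active in $X(kT)$ with $\Pb_{m_0}$-probability at least $1-\eps^c$. Apply Lemma \ref{lem:mem} and let $k\to\infty$. The marginal of $\mu$ on $\Lambda$ is then within $\eps^c$ of $\nu^{\otimes\Lambda}$.

It remains to estimate $\Xi(t)$. Summing \eqref{eq:dom} over $p$ gives $\norm{\Xi(t)}_2\leq2^t/w(X_0(0))$, which is the upper bound. For the lower bound we may replace $\Z^d$ by a torus of side larger than $4t+2$, as this changes neither the law of $\Xi(t)$ nor that of $X_0(k)$ for $k\leq t$. The Jacobian determinant of one step is $\det\Gamma\cdot\prod_pF'(x_p)$, and the eigenvalues of $\Gamma$ are at least $1-4\eps$. Hadamard's inequality and translation invariance give
\[
\E_{m_0}\log\norm{\Xi(t)}_2\geq t\log(1-4\eps)+\sum_{k<t}\E_{m_0}\log|4X_0(k)| .
\]
For large $k$, the law of $X_0(k)$ is within $2\eps^c$ of $\nu$ and has density at most $1/(2\sigma)$. On $\{|x|\geq\sigma^2\}$ the function $\log|4x|$ is bounded by $\tau$. The remaining set contributes $O(\sigma\log(1/\sigma))$ under both laws. Since $\int\log|4x|\,d\nu=\log2$, the lower bound follows.
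\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:window}]
For $a=2-\eps$, the numbers $y_k=1+f_a^k(0)$ satisfy $y_2=\eps$, and $y_{k+1}\geq2y_k$ as long as $y_k\leq1$. Hence $f_a^n(0)>0$ for some $3\leq n\leq\ell+3$. Since $f_2^n(0)=-1$, there exists $a_*\in(2-\eps,2)$ with $f_{a_*}^n(0)=0$.

Let $|a-a_*|\leq\eps^5$, $\sigma\leq\eps^5$ and $r=4^{-n}/2$. In the supremum norm, each step is $4$-Lipschitz and is within $3\eps^5$ of the noiseless step with parameter $a_*$. If $\norm{X(0)}_\infty\leq r$, then for $1\leq j\leq n$ all coordinates of $X(j)$ are within $4^{j-1}2r^2+4^j\eps^5\leq r$ of $f_{a_*}^j(0)$. On the ball, the first step is $4r$-Lipschitz, so $n$ steps contract by $4^nr=1/2$. Thus $P^n$ has an invariant law on the ball. Averaging it over a period gives a stationary law under which any two coordinates differ by at most $2r$. This law is not $\mu$.
\end{proof}

\section{Proof of Lemma \ref{lem:inv}}\label{sec:inv}

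The case $p=q$ is short. Let $s_0\in E_q(t)$, and consider the interval of radius $2^{-t}/\delta$ around $s_0$. By Lemma \ref{lem:straight}, the points of $E_q(t)$ in this interval satisfy $|\sin(\alpha+2^t(s-s_0))|\leq2\delta$, so they fill a proportion $O(\delta)$ of it. Covering $E_q(t)\cap J$ by such intervals with overlap at most two, we obtain
\[
|E_q(t)\cap J|\leq C\delta\,(|J|+2^{-t}/\delta).
\]
This gives (2) for $p=q$, and (1) when $2^t>4\delta^{-2}$. For smaller $t$, (1) follows from the last statement of Lemma \ref{lem:straight}.

For $p\sim q$ we need a fact about lacunary sums. Put $\lambda=\beta/4$ and $D=80/\beta=8000$.

\begin{lem}\label{lem:lac}
There exists $\rho_0>0$ with the following property. Let
\[
W(y)=\Pi(y)+\sum_{i\in\Z}r_i\cos(\alpha_i+2^iy)
\]
be a finite sum, where $\Pi$ is a polynomial of degree less than $D$, $r_0=1$, $|r_i|\leq4^{-i}$ for $i<0$, and $|r_i|\leq2^{-\lambda i}$ for $i>0$. Then $|W|\geq\rho_0$ on some subinterval of $[0,(D+1)\pi]$ of length $\rho_0$.
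\end{lem}

\begin{proof}
All norms are taken on $[0,(D+1)\pi]$. For $i<0$, the function $\cos(\alpha_i+2^iy)$ differs from its Taylor polynomial of degree two by $O(8^i)$ in $C^1$ norm. Hence $W=\Pi_1+W_1$, where $\deg\Pi_1<D$ and the H\"older norm of $W_1$ with exponent $\lambda/2$ is bounded by a constant $C_0\geq1$.

If $\sup|\Pi_1|\geq4C_0$, then Markov's inequality for polynomials gives an interval of definite length on which $|\Pi_1|\geq2C_0$, and we are done.

Otherwise $W$ has bounded H\"older norm, and it suffices to find one point where $|W|\geq1/2$. Choose $y_0\in[0,\pi]$ with $|\cos(\alpha_0+y_0)|=1$, and take the finite difference of order $D$ and step $\pi$ at $y_0$. It annihilates $\Pi$ and the terms with $i>0$. The term $i=0$ contributes $\pm2^D$. The terms with $i<0$ contribute at most
\[
\sum_{i\geq1}4^i\big(2\sin(\pi2^{-i-1})\big)^D\leq4\cdot2^{D/2}+32\leq2^{D-1}.
\]
The difference is at most $2^D\max_{0\leq n\leq D}|W(y_0+n\pi)|$ in modulus, so this maximum is at least $1/2$.
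\end{proof}

From now on $p\sim q$ and $\tau\leq t\leq3\tau$. We write
\[
z_k=X_p(k),\qquad e_k=z_{k+1}-F(z_k),\qquad\text{so that }|e_k|\leq6\eps .
\]

\subsection{Reduction to a critical visit}
We claim that, if $s\in E_p(t)$, then $|z_k|\leq\delta$ for some $k\in[t-2\ell,t-1]$.

We have $1-|z_t|<\delta^2$. By \eqref{eq:cheb}, \eqref{eq:G} and the regularity of $q$,
\[
1+z_{k+1}\geq2c_0w(z_k)^2+2c_1\delta^2\qquad(0\leq k<t).
\]
So $1+z_{k+1}<\delta^2$ implies $1-|z_k|\leq(1+z_{k+1})/1.9$. Since $1+z_k\geq2c_1\delta^2$ for $1\leq k\leq t$, the orbit cannot stay within $\delta^2$ of $-1$ during $2\ell-2$ consecutive steps. Going back from time $t$, we thus reach a time with $z_{k+1}>1-\delta^2$. Then $2z_k^2\leq\delta^2+6\eps$, which proves the claim.

Fix such a time $k$. Let $E$ be the set of $s\in[0,\pi]$ such that $q$ is regular at all times before $k$ and $|z_k|\leq\delta$. It suffices to prove that $|E\cap J|\leq\eps^c|J|$ whenever $|J|\geq\sigma$.

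\subsection{Linearization along a preimage of the critical point}
Let $s\in E$. Put $\zeta_0=0$, and let $\zeta_i$ be the preimage of $\zeta_{i-1}$ under $F$ with the sign of $z_{k-i}$, either sign being allowed if $z_{k-i}=0$. Put $A_i=(F^i)'(\zeta_i)$. The angle of $\zeta_i$ is an odd multiple of $\pi2^{-i-1}$, so $w(\zeta_i)\geq2^{-i}$. With \eqref{eq:cheb} we get
\begin{equation}\label{eq:A}
2^i\leq|A_i|=\frac{2^i}{w(\zeta_i)}\leq4^i,\qquad
\zeta_{i+1}^2=\frac{1-\zeta_i}2\geq\frac{w(\zeta_i)^2}4\geq\frac1{4|A_i|}.
\end{equation}
Let $j$ be the first index with $|A_j|\geq\eps^{\beta-1}$. Then $(1-\beta)\ell/2\leq j\leq\ell$ and $|A_j|\leq4\eps^{\beta-1}$.

Put $\Delta_i=z_{k-i}-\zeta_i$ and $V_i=A_i\Delta_i$. Since $F$ is quadratic,
\[
V_{i-1}=V_i+A_{i-1}e_{k-i}-2A_{i-1}\Delta_i^2 .
\]
For $i\leq j$ we have $|A_{i-1}e_{k-i}|\leq6\eps^\beta$, and \eqref{eq:A} gives $2|A_{i-1}|\Delta_i^2\leq V_i^2/2$. Moreover $\Delta_{i-1}-e_{k-i}=-2(z_{k-i}+\zeta_i)\Delta_i$ with $|z_{k-i}+\zeta_i|\geq|\zeta_i|$. Hence $|V_i|\leq2(|V_{i-1}|+6\eps^\beta)$. Using this bound in the quadratic term, we find by induction that $|V_i|\leq\delta+7i\eps^\beta$.

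Write $u=k-j$ and $\zeta=\zeta_j$. Summing the identity for $V_i$ and dividing by $A_j$ gives
\begin{equation}\label{eq:lin}
|z_u-\zeta|\leq8\ell\eps,\qquad|H_\zeta(s)|\leq C\ell^3\eps^{1+\beta},
\end{equation}
where
\[
H_\zeta=z_u-\zeta+\sum_{m=0}^{j-1}b_me_{u+m},\qquad b_m=\frac{A_{j-m-1}}{A_j}=\frac1{(F^{m+1})'(\zeta)} .
\]
For fixed $j$ and $\zeta$, we regard $H_\zeta$ as a function of all $s$. Its coefficients satisfy
\begin{equation}\label{eq:b}
4^{-m-1}\leq|b_m|\leq1,\qquad|b_{m+1}|\geq|b_m|/4,\qquad|b_{j-1}|\leq\eps^{1-\beta}.
\end{equation}

There are at most $\ell$ values of $j$, so we fix one. Let $Z$ be the set of points $\zeta$ that occur with this index. Such a point is a zero of $F^j$, and its distance to the other zeros is at least $2^{-j}w(\zeta)=1/|A_j|$. So the points of $Z$ are $\eps^{1-\beta}/4$-separated.

Put $n_0=\lceil\beta\ell/20\rceil$ and $h_n=\pi2^{-u-n-1}$. For $n\geq n_0$, call \emph{$n$-cells} the intervals of the grid $2(D+1)h_n\Z$. These grids are nested, and their cells are shorter than $\sigma$. It therefore suffices to show that the points of $E$ with index $j$ fill a proportion at most $\eps^c$ of each $n_0$-cell $I$.

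\subsection{Few targets matter}
Since $2^{-n_0D}\leq\eps^4$, Taylor's formula and Lemma \ref{lem:dom} show that
\begin{equation}\label{eq:poly}
\begin{gathered}
\text{on any interval of length at most $|I|$, the function $z_u$ is}\\
\text{within $\eps^3$ of a polynomial of degree less than $D$.}
\end{gathered}
\end{equation}
Let $\Pi$ be this polynomial on $I$. By \eqref{eq:lin}, only points with $\dist(\Pi(s),Z)\leq9\ell\eps$ matter. Cut $I$ into at most $C$ pieces on each of which $\Pi$ and $|\Pi'|$ are monotone, and $|\Pi'|$ stays on one side of $\eps^{1-\beta/2}/|I|$.

Consider a piece where $|\Pi'|\geq\eps^{1-\beta/2}/|I|$, oriented so that $|\Pi'|$ increases. The first window $[\zeta-9\ell\eps,\zeta+9\ell\eps]$ met by $\Pi$ is crossed on a set of length at most $18\ell\eps^{\beta/2}|I|$. Each later window is crossed on a set at most $C\ell\eps^\beta$ times as long as the gap that precedes it. So these pieces contribute at most $C\ell\eps^{\beta/2}|I|$.

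On each of the other pieces, $\Pi$ varies by at most $\eps^{1-\beta/2}$ and meets at most one window. We are left with at most $C$ points $\zeta$. Fix one, and let $E_\zeta$ be the set of $s\in E$ that satisfy \eqref{eq:lin} for it. We will show that $|E_\zeta\cap I|\leq\eps^c|I|$.

\subsection{Porosity}
Call $n\in[n_0,j-1]$ a \emph{record} if
\[
|b_n|\geq\eps^{\beta/2}\qquad\text{and}\qquad|b_m|\leq2^{-\lambda(m-n)}|b_n|\quad(n<m<j).
\]
There are at least $c\ell$ records. To see this, put $y_n=\log_2|b_n|+\lambda n$. By \eqref{eq:b},
\[
y_{n_0}\geq-\beta\ell/8,\qquad y_{j-1}<-\ell/2,\qquad y_{n+1}\geq y_n-2 .
\]
For $M\in[\beta\ell/8,\beta\ell/4]$, the last $n$ with $y_n\geq-M$ is a record, and it satisfies $y_n<-M+2$. So values of $M$ that differ by $2$ give distinct records.

Let $n$ be a record and $s_0\in E_\zeta$. We examine $H_\zeta$ on $[s_0,s_0+(D+1)h_n]$, in the variable $y=2^{u+n+1}(s-s_0)\in[0,(D+1)\pi]$. Put $n_1=\lfloor\frac12\log_2(1/\delta)\rfloor$.

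The terms with $m>n+n_1$ add up to $O(\eps|b_n|2^{-\lambda n_1})=o(\eps|b_n|)$. For $m\leq n+n_1$, equation \eqref{eq:G} gives
\[
e_{u+m}=c_1F(X_q(u+m))+g_m ,
\]
where $g_m$ is a constant plus a combination of the numbers $F(X_r(u+m))$ with $r\neq q$, of total weight $O(\eps)$. By Lemma \ref{lem:dom}, the oscillation of $g_m$ on our interval is at most $C\eps\sqrt{\eps\tau}\,2^{m-n}\leq\eps^{7/5}$. This is the point where the feedback through the rest of the lattice becomes negligible. By Lemma \ref{lem:straight},
\[
F(X_q(u+m))=\cos(\alpha_m+2^{m-n}y)+O(\eps^{3/4})
\]
for some phase $\alpha_m$. Combining these facts with \eqref{eq:b}, \eqref{eq:poly} and $|b_n|\geq\eps^{\beta/2}$, we obtain
\[
H_\zeta=c_1b_n\big(W(y)+o(1)\big)
\]
uniformly as $\eps\to0$, where $W$ is as in Lemma \ref{lem:lac} with $r_i=b_{n+i}/b_n$.

Now $c_1|b_n|\geq\eps^{1+\beta/2}/(4d)$ is much larger than the bound on $H_\zeta$ in \eqref{eq:lin}. So Lemma \ref{lem:lac} gives a subinterval of $[s_0,s_0+(D+1)h_n]$, of length $\rho_0h_n/\pi$, that is disjoint from $E_\zeta$.

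It follows that every $n$-cell contains an interval of relative length at least some $\rho_1>0$ that misses $E_\zeta$. Indeed, either the left half of the cell misses $E_\zeta$, or we can take $s_0$ in that half. If $2^{n-n'}\leq\rho_1/4$, the $n'$-cells that meet $E_\zeta$ then fill a proportion at most $1-\rho_1/2$ of each $n$-cell. Applying this along $c\ell$ records with sufficiently large constant spacing gives
\[
|E_\zeta\cap I|\leq(1-\rho_1/2)^{c\ell}|I|\leq\eps^{c'}|I| .
\]
Summing over the $O(\ell^2)$ choices of $k$, $j$ and $\zeta$ completes the proof of Lemma \ref{lem:inv}.\qed

\section{Proof of Lemma \ref{lem:mem}}\label{sec:mem}

Let $V=B^{4\tau}$ and $K=\{x\in[-1,1]:w(F(x))\geq\delta/4\}$. On $K$ we have $|x|\geq\delta/8$ and $w\geq\delta/8$. Choose a $C^1$ function $\chi:[-1,1]\to[0,1]$ that vanishes outside $K$, equals $1$ where $w\circ F\geq\delta/2$, and satisfies $|\chi'|\leq C\delta^{-2}$. Put
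\[
M_t=\prod_{k=1}^t\prod_{r\in V}\chi(X_r(k)).
\]
Let $\pi_t$ be the law of $X(t)$ under $\Pb_x$, and let $\mu_t(\vf)=\E_x[M_t\vf(X(t))]$. We have $M_t=1$ if all sites of $V$ are regular at the times $2,\dots,t+1$. Lemma \ref{lem:active} therefore gives, in total variation,
\begin{equation}\label{eq:mass}
\norm{\pi_t-\mu_t}\leq2\eta\,\#V\leq\eps^c\qquad(t\leq2\tau).
\end{equation}

\subsection{A localized Lasota--Yorke inequality}
Let $\Omega_K$ be the set of configurations whose coordinates in $V$ lie in $K$. For $q\in V$ and $t\geq1$, define
\[
v_q(t)=\sup_\vf\mu_t\big(w(x_q)\,\partial_q\vf\big),
\]
the supremum being over local functions that are $C^1$ and bounded by $1$ on $\Omega_K$. We claim that
\begin{equation}\label{eq:var}
v_q(t)\leq C\delta^{-3}\qquad\text{for }t\geq\tau\text{ and }q\in B^{3\tau}.
\end{equation}

Take such a function $\vf$, and put $\psi(y)=\vf(y)\prod_{r\in V}\chi(y_r)$, which is $C^1$ on $\Omega$. In this section we now write $x=X(t)$ and $y=X(t+1)$. Then
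\begin{equation}\label{eq:cut}
\mu_{t+1}(w\,\partial_q\vf)=\E[M_t\,w(y_q)\,\partial_q\psi(y)]+O(\delta^{-2}).
\end{equation}
Integration by parts in $\omega_q(t)$ gives the crude bound $v_q(t+1)\leq\sigma^{-1}+C\delta^{-2}$.

To improve it, we use the chain rule in the form
\begin{equation}\label{eq:chain}
\partial_q\psi(y)=\frac1{c_{qq}F'(x_q)}\frac{\partial}{\partial x_q}[\psi(y)]-\sum_{r\sim q}\frac{c_{rq}}{c_{qq}}\partial_r\psi(y).
\end{equation}
Put $g=w(y_q)/(c_0F'(x_q)w(x_q))$. For $x\in\Omega_K$, \eqref{eq:cheb} and \eqref{eq:close} give $|g|\leq0.6$ and $|\partial g/\partial x_q|\leq C\delta^{-3}$. For fixed $\omega(t)$, the function $x\mapsto g\,\psi(y)/0.6$ is allowed in the definition of $v_q(t)$. So the first term of \eqref{eq:chain} contributes at most $0.6\,v_q(t)+C\delta^{-3}$ to \eqref{eq:cut}.

If the neighbors $r$ of $q$ lie in $V$, we use the test function $\vf\,w(y_q)/w(y_r)$ to obtain
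\[
|\E[M_t\,w(y_q)\,\partial_r\psi(y)]|\leq C\delta^{-1}v_r(t+1)+C\delta^{-2}.
\]
Altogether,
\[
v_q(t+1)\leq0.6\,v_q(t)+C\eps\delta^{-1}\max_{r\sim q}v_r(t+1)+C\delta^{-3}.
\]
Let $U_n$ be the supremum of $v_q(t)$ over $t>n$ and $\dist(q,\Z^d\setminus V)>n$. Then $U_0\leq\sigma^{-1}+C\delta^{-2}$ and $U_{n+1}\leq\frac23U_n+C\delta^{-3}$. Since $(2/3)^\tau\leq\sigma^4$, this proves \eqref{eq:var}.

\subsection{Decoupling}
Let $B'=B^{\tau+1}$. Define $\tilde G_p(x,\omega)=F(x_p)$ for $p\in B'$, and $\tilde G_p=G_p$ otherwise. Let $\tilde P$ be the corresponding transition operator. We claim that
\begin{equation}\label{eq:dec}
\|\mu_tP-\mu_t\tilde P\|\leq C\,\#B'\,\eps\delta^{-4}\qquad(t\geq\tau).
\end{equation}

For $\xi\in[0,1]$, let now $y=((1-\xi)G+\xi\tilde G)(x,\omega(t))$. Let $\vf$ be local, $C^1$ and bounded by $1$. Then
\[
\frac d{d\xi}\E[M_t\vf(y)]=\sum_{p\in B'}\E[M_t\,h_p\,\partial_p\vf(y)],\qquad h_p=\tilde G_p-G_p .
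\]
The function $h_p$ and its derivatives in $x$ are $O(\eps)$, and $h_p$ involves no noise variable other than $\omega_p(t)$. Fix $p\in B'$ and put $a_q=|\E[M_t\,h_p\,\partial_q\vf(y)]|$. For $q\notin B'$, integration by parts in $\omega_q(t)$ gives $a_q\leq C\eps/\sigma$.

Identity \eqref{eq:chain} holds for the interpolated map, with diagonal coefficients at least $c_0$ and off-diagonal coefficients at most $c_1$. Arguing as above and using \eqref{eq:var}, we get
\[
a_q\leq C\eps\delta^{-4}+C\eps\max_{r\sim q}a_r\qquad(q\in B^{3\tau}).
\]
Only finitely many $a_q$ are nonzero. Let $a^*$ be the maximum of $2^{-\dist(q,B')}a_q$. If it is attained within distance $\tau$ of $B'$, then $a^*\leq C\eps\delta^{-4}+C\eps a^*$. Otherwise $a^*\leq C2^{-\tau}\eps/\sigma$. In both cases $a_p\leq a^*\leq C\eps\delta^{-4}$, which proves \eqref{eq:dec}.

By \eqref{eq:mass}, \eqref{eq:dec} and telescoping over the times $\tau\leq t<2\tau$,
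\begin{equation}\label{eq:dec2}
\|\pi_{2\tau}-\pi_\tau\tilde P^\tau\|\leq\eps^c .
\end{equation}

\subsection{Loss of memory}
Let $\mathcal S$ be the transition operator that replaces $x_p$, for each $p\in B^\tau$, by $-\cos(\theta(x_p)+s_p)$, where the $s_p$ are independent and uniform on $[0,2\pi2^{-\tau}]$. Differentiation in the angle $\theta(x_p)$ is the operator $w(x_p)\partial_p$. Hence
\[
\norm{\mu_\tau\mathcal S-\mu_\tau}\leq2\pi2^{-\tau}\sum_{p\in B^\tau}v_p(\tau).
\]
With \eqref{eq:mass}, \eqref{eq:var} and \eqref{eq:dec2}, this gives $\|\pi_{2\tau}-\pi_\tau\mathcal S\tilde P^\tau\|\leq\eps^c$.

Under $\mathcal S\tilde P^\tau$, the final value at $p\in B^\tau$ is $-\cos(2^\tau\theta(x_p)+2^\tau s_p)$. These values have law $\nu$ and are independent of each other and of the starting configuration. Under $\tilde P$, the coordinates outside $B^\tau$ evolve without reference to those inside. Finally, the marginal of $\pi_\tau$ outside $B^\tau$ does not depend on the initial coordinates in $B$. So $\pi_\tau\mathcal S\tilde P^\tau$ is a product of the required form.\qed

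\appendix
\section{Proof of Theorem \ref{thm:limit} assuming Theorem \ref{thm:main}}\label{app}

Local functions are dense in $L^2(\mu)$, so the stationary chain is mixing, hence ergodic. For bounded $\vf$, the mixing estimate gives $\sum_t\norm{P^t\vf}_{L^2(\mu)}<\infty$. The central limit theorem follows from the theorem of Gordin and Lif\v sic \cite{GL}, which states that it holds for a stationary ergodic Markov chain whenever $\vf=g-Pg$ with $g\in L^2(\mu)$.

For the local limit theorem we use conditional independence, as Dobrushin and Tirozzi \cite{DT} did for Gibbs fields. The finite dimensional marginals of $\mu$ are absolutely continuous because of the noise. Choose $p$ with $\mu(\partial_p\vf\neq0)>0$.

Condition on the whole trajectory up to time $n$, except for the variables $X_p(2k)$ with $2\leq2k<n$. By the product form of the transition kernel, these variables become independent. Each is uniform on the set of values compatible with $X(2k-1)$, $X(2k+1)$ and the other coordinates of $X(2k)$. Let $\Phi_k$ be the conditional characteristic function of $\vf(X(2k))$. The $\Phi_k$ form a stationary sequence, each depends on finitely many coordinates at the times $2k-1$, $2k$ and $2k+1$, and
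\[
|\E_\mu e^{isS_n}|\leq\E_\mu\prod_k|\Phi_k(s)| .
\]

A Lipschitz function of one variable maps Lebesgue measure on the set where its derivative is nonzero to an absolutely continuous measure. So, with positive probability, the conditional law of $\vf(X(2k))$ has a nonzero absolutely continuous part. Given $s_1>0$, there is therefore $b>0$ such that the event
\[
\big\{|\Phi_k(s)|\leq e^{-bs^2}\text{ for all }|s|\leq s_1\big\}
\]
has positive probability. By mixing in time, the number of indices $k$ for which it occurs has variance $O(n)$. Chebyshev's inequality yields $b'>0$ such that
\begin{equation}\label{eq:char}
|\E_\mu e^{isS_n}|\leq e^{-b'ns^2}+O(1/n)\qquad(|s|\leq s_1).
\end{equation}

Replacing $s$ by $s/\sqrt n$ shows that $\varsigma>0$. Let $g$ be continuous and integrable, with compactly supported Fourier transform. Fourier inversion, the central limit theorem and \eqref{eq:char} give
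\[
\varsigma\sqrt{2\pi n}\;\E_\mu g(S_n)\to\int g(x)\,dx .
\]
The usual approximation argument \cite[Section 10.2]{Br} extends this convergence to indicator functions of compact intervals.\qed

\end{document}
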